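\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{examples}{Examples}
\newtheorem{remarks}{Remarks}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\I{\mathbb{I}}
\def\CL{\mathcal{L}}
\def\veps{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Formation of Maxwellian Tails:\\
the Range of Validity of the Krook--Wu Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ denote the velocity distribution at time $t$ of a spatially
homogeneous gas of Maxwell molecules whose initial tail is thinner than the
equilibrium one. Krook and Wu [\textit{Phys. Rev. Lett.} \textbf{36} (1976)
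1107--1109] conjectured that the missing tail is built up as in an explicit
solution of the Boltzmann equation, the BKW mode, with a suitable phase.
Tjon [\textit{Phys. Lett. A} \textbf{70} (1979) 369--371] found data for which
the tail becomes overpopulated instead, so the conjecture is false in general.
We prove that persistent overpopulation is the only obstruction, apart from the
vanishing of one explicit combination of initial moments. In all other cases
the conjecture holds, with an explicit phase, and with an error that is small
relative to the equilibrium tail uniformly over all speeds. Neither isotropy,
nor a density, nor an angular cutoff is assumed. We also show that no finite set
of moments decides whether the conjecture holds. Along natural segments of
initial data, a single threshold separates its validity from unbounded
overpopulation.
\end{abstract}

\section{Introduction}\label{sec:intro}

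The subject of this paper is the \textit{formation of Maxwellian tails} in the
spatially homogeneous Boltzmann equation for \textit{Maxwell molecules}. In this
model a collision turns two velocities $v,w\in\R^3$ into
\[
\frac{v+w}{2}\pm\frac{|v-w|}{2}\,\sigma\qquad(\sigma\in S^2),
\]
at a rate $b(\cos\theta)\,d\sigma$ which depends only on the angle $\theta$
between $\sigma$ and $v-w$. After symmetrization, $b\ge0$ may be taken to vanish
for $\theta>\pi/2$. By Bobylev's identity \cite{Bob84}, the characteristic
function $\varphi(t,\cdot)$ of the velocity distribution $\mu_t$ obeys
\begin{equation}\label{eq:boltz}
\partial_t\varphi(t,z)=\int_{S^2}b\Big(\frac{z\cdot\sigma}{|z|}\Big)
\big[\varphi(t,z^+)\varphi(t,z^-)-\varphi(t,z)\big]d\sigma,
\qquad z^\pm:=\frac{z\pm|z|\sigma}{2}.
\end{equation}
We assume one of the following conditions.
\begin{itemize}
\item[(C)] $0<\bar b:=\int_{S^2}b\,d\sigma<+\infty$.
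\item[(NC)] For some $\nu\in(0,1/2)$, the function $\theta^{2+2\nu}b(\cos\theta)$
lies between two positive constants on $(0,\pi/2]$.
\end{itemize}
Isotropic scattering, the case considered by Krook and Wu, falls under (C). True
Maxwell molecules fall under (NC), with $\nu=1/4$. A probability measure $\mu_0$
is called \textit{admissible} if
\begin{equation}\label{eq:adm}
\int v\,d\mu_0=0,\qquad \int|v|^2d\mu_0=3,\qquad
\int e^{\alpha|v|^2}d\mu_0<+\infty\quad\text{for some }\alpha>\tfrac12 .
\end{equation}
The first two conditions are a normalization, which makes the standard Gaussian
law $\gamma$ the equilibrium. The third says that the Maxwellian tail has yet to
be formed; it holds for all data with bounded support. For an admissible datum,
\eqref{eq:boltz} has a unique solution conserving momentum and energy, and this
is the weak limit of the solutions associated with the kernels $\min(b,N)$ as
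$N\to+\infty$. See \cite{TV,CK}. All initial data below are admissible.

It is classical that $\mu_t$ converges weakly to $\gamma$. This says little
about processes such as reactions with a high activation energy, whose rate is
set by the few molecules above a large threshold. The relevant quantity is then
the \textit{ratio} of the population of a remote region to its equilibrium value.
We consider
\[
R(t,r,n):=\frac{\mu_t(H_{r,n})}{\gamma(H_{r,n})},\qquad
H_{r,n}:=\{v:\ n\cdot v>r\}\qquad(r\in\R,\ n\in S^2),
\]
and the analogous ratio for $\{|v|>r\}$. Bobylev \cite{Bob75} and Krook and Wu
\cite{KW} found a solution for which such ratios can be computed. Put
\begin{equation}\label{eq:lambda}
\lambda:=\frac12\int_{S^2}b(\cos\theta)\sin^2\theta\,d\sigma
\end{equation}
and, for $0<a\le1/5$, let $B_a$ be the law with density
\[
\frac{e^{-|v|^2/2T}}{(2\pi T)^{3/2}}
\Big[1+\frac aT\Big(\frac{|v|^2}{T}-3\Big)\Big],\qquad T=1-2a .
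\]
If $a(t)=a_0e^{-\lambda t/2}$, then $B_{a(t)}$ solves the Boltzmann equation as
soon as $a(t)\le1/5$. This is the \textit{BKW mode}, and $a_0>0$ fixes its
\textit{phase}. Krook and Wu conjectured that an arbitrary initial state first
approaches this mode, with an appropriate phase, and then follows it. They did
not specify a distance. Since their concern was the tail, we say that $\mu_0$ has
the \textit{Krook--Wu property} if, for some $a_0>0$,
\begin{equation}\label{eq:KW}
\lim_{t\to+\infty}\ \sup_{r,n}\
\frac{|\mu_t(H_{r,n})-B_{a(t)}(H_{r,n})|}{\gamma(H_{r,n})}=0 .
\end{equation}
This is a demanding requirement: in the same distance, every $B_a$ is at least
$1$ away from $\gamma$.

The conjecture was soon abandoned. Tjon \cite{Tjon} observed numerically that
certain data overpopulate the high speeds. Hauge and Pr{\ae}stgaard \cite{HP}
showed that the conjecture is false in general, and related the Tjon effect to
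the sign of the slowest Sonine mode, which is generically the one of order four.
Accounts of this history are given in \cite{Ernst,EB}. For isotropic data,
Bobylev \cite{Bob84} estimated the temperature of the extreme tail through
normalized moments. The possibility that it overtakes the equilibrium
temperature goes back to that work, and we do not claim the phenomenon as new.
Maxwellian upper bounds are proved in \cite{BG}. Bounds of this kind concern the
exponent of the tail and do not determine $R$. Positive results related to the
conjecture were obtained by Bobylev and Cercignani \cite{BC}, who used
self-similar solutions as asymptotic states, but they refer to solutions of
infinite energy or to eternal solutions as $t\to-\infty$. As far as we know, it
has remained undecided which initial states do form their tails as Krook and Wu
predicted, even for a gas whose molecules all start with the same speed.

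We answer this question in terms of two numbers. The first is the
\textit{overpopulation index}
\[
\Omega:=\limsup_{t\to+\infty}\ \sup_{r,n}R(t,r,n)\in[1,+\infty].
\]
At a fixed speed any overpopulation is transient, so $\Omega>1$ describes a Tjon
effect which travels to higher and higher speeds without fading. The second is
\begin{equation}\label{eq:kappa}
\kappa:=\int|v|^4d\mu_0-15-\frac12\operatorname{tr}A^2,\qquad
A:=\int v\otimes v\,d\mu_0-\mathrm{Id}.
\end{equation}
The main theorem states that \eqref{eq:KW} holds if and only if $\Omega=1$ and
$\kappa\neq0$. At the opposite extreme, we say that \textit{the tail explodes}
if there are $T>1$ and $t_*$ such that
\begin{equation}\label{eq:expl}
\int e^{|v|^2/2T}d\mu_t=+\infty\qquad\text{for every }t\ge t_* .
\end{equation}
Physically, a tail which starts colder than the gas becomes hotter than the gas
in finite time, and remains so.

Section \ref{sec:prel} collects the probabilistic representation and the other
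tools. The results are stated and illustrated in Section \ref{sec:results}, and
the main theorem is proved in Section \ref{sec:proof}. Appendices A to D contain
the proofs of the two propositions, of the second theorem and of a lemma used in
Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

Given $z\ne0$, let $\theta$ be the angle between $z$ and $\sigma$, and set
$\xi:=\sin^2(\theta/2)$. The vectors $z^\pm$ are orthogonal, their sum is $z$,
and
\[
|z^-|^2=\xi|z|^2,\qquad|z^+|^2=(1-\xi)|z|^2,\qquad 0\le\xi\le\tfrac12 .
\]
We write $g^\pm:=g(z^\pm)$ and $\av{F}:=\int_{S^2}b(\cos\theta)F\,d\sigma$. Under
either assumption $\langle\sqrt\xi\rangle<+\infty$, so all the angular integrals
below converge absolutely. We fix $\xi_0\in(0,1/2)$ such that
$b_0:=\av{\I\{\xi\ge\xi_0\}}>0$. The letters $c,C$ denote positive constants
which may depend on $b$ and $\mu_0$, but not on $t$ or $z$. Our main object is
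\[
u(t,z):=e^{-|z|^2/2}\int e^{z\cdot v}\mu_t(dv),\qquad
\omega:=\limsup_{t\to+\infty}\ \sup_{z\in\R^3}u(t,z).
\]
For every law $\mu$ and $\rho>0$,
\begin{equation}\label{eq:parts}
\int e^{\rho\, n\cdot v}\mu(dv)=\int_\R\rho e^{\rho r}\mu(H_{r,n})\,dr .
\end{equation}
Hence $\sup_zu(t,z)\le\sup_{r,n}R(t,r,n)$, and $1\le\omega\le\Omega$. If
$u(t,\cdot)$ is bounded, integration of $e^{|z|^2/2}u(t,z)$ against the centred
Gaussian law with covariance $T^{-1}\mathrm{Id}$ shows that the integral in
\eqref{eq:expl} is finite for all $T>1$. Explosion therefore forces
$\omega=\Omega=+\infty$.

Under (C) the solution is represented by \textit{McKean trees}; see
\cite{McKean,GR} for the Kac equation and \cite{DR} for \eqref{eq:boltz}. Start
from one particle with label $z$. Each particle, independently of the others,
lives for an exponential time of rate $\bar b$. A particle with label $w$ is then
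replaced by two with labels $w^\pm$, where $\sigma$ has density
$b(w\cdot\sigma/|w|)/\bar b$. Let $(z_j)$ be the labels present after a time $t$,
so that $\sum_j|z_j|^2=|z|^2$. Let $X_1,X_2,\dots$ be independent, with law
$\mu_s$, and independent of the tree. Conditioning on the first split shows that
$\E\prod_j\varphi(s,z_j)$ solves \eqref{eq:boltz}. Since the splitting rule
commutes with dilations,
\begin{equation}\label{eq:sum}
\text{the law of $z\cdot v$ under $\mu_{s+t}$ is the law of }
\sum_jz_j\cdot X_j .
\end{equation}
In particular,
\begin{equation}\label{eq:tree}
u(s+t,z)=\E\prod_ju(s,z_j).
\end{equation}
By \eqref{eq:adm}, $u(0,z)\le Ce^{-c|z|^2}$ and $u(0,z)=1+O(|z|^2)$. Formula
\eqref{eq:tree} and Jensen's inequality then give
\begin{equation}\label{eq:u}
e^{-|z|^2/2}\le u(t,z)\le e^{C|z|^2},\qquad \partial_tu=\av{u^+u^--u},
\end{equation}
with $C$ independent of the kernel.

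Under (NC) we argue \textit{by truncation}. Let $u_N$ correspond to the solution
with kernel $\min(b,N)$ which starts from $\mu_s$ at time $s$. Take first $s=0$.
By \eqref{eq:u}, the $u_N$ are entire in $z$ and locally bounded on
$\mathbb C^3$, uniformly in $N$ and $t$. By the equation, they are also
equi-Lipschitz in $t$ for $z$ in bounded subsets of $\R^3$. Thus $u_N\to u$
locally uniformly in $(t,z)$, together with all derivatives in $z$, and
\eqref{eq:u} holds under (NC) as well. The same convergence then follows for
every $s$.

Let $\CL g:=\av{g^++g^--g}$. If $g(z)=|z|^pY(z/|z|)$, where $p\ge1$ and $Y$ is a
spherical harmonic of degree $l$, the Funk--Hecke formula yields
$\CL g=-\lambda_{p,l}\,g$, with
\[
\lambda_{p,l}:=\av{1-(1-\xi)^{p/2}L_l(\sqrt{1-\xi})-\xi^{p/2}L_l(\sqrt\xi)}
\]
and $L_l$ the Legendre polynomial. Under (C) it follows that
\begin{equation}\label{eq:many}
\E\sum_jg(z_j)=e^{-\lambda_{p,l}t}g(z).
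\end{equation}
Write $\lambda_p:=\lambda_{p,0}$. Then $\lambda_4=2\av{\xi(1-\xi)}=\lambda$ and
$\lambda_6=3\av{\xi(1-\xi)}=3\lambda/2$. Since $p\mapsto\lambda_p$ is strictly
concave,
\begin{equation}\label{eq:five}
\lambda_5>\tfrac54\lambda .
\end{equation}
For the BKW mode,
\[
u(t,z)=\Psi\big(a(t)|z|^2\big),\qquad\Psi(x):=(1+x)e^{-x}=1-\frac{x^2}2+\frac{x^3}3-\cdots.
\]
This suggests the variable
\[
y=y(t,z):=c_0\,e^{-\lambda t/4}|z|,
\]
where $c_0:=(|\kappa|/60)^{1/4}$ if $\kappa\ne0$, and $c_0:=1$ if $\kappa=0$. The
classical relaxation of the moments up to order four takes the following form,
which is verified in Appendix A.

\begin{proposition}\label{prop:moments}
Write $u(t,z)=1+P_2+P_3+P_4+O(|z|^5)$, where $P_k(t,\cdot)$ is a homogeneous
polynomial of degree $k$. There is $\delta>0$, depending only on $b$, such that
$\delta\le\lambda/4$, $3\delta\le\lambda_5-5\lambda/4$ and
\[
|P_2|\le Ce^{-\delta t}y^2,\qquad|P_3|\le Ce^{-\delta t}y^3,\qquad
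\big|P_4-\tfrac12\operatorname{sgn}(\kappa)y^4\big|\le Ce^{-\delta t}y^4 .
\]
The polynomial $Q:=P_2+P_3+P_4-\frac12\operatorname{sgn}(\kappa)y^4$ satisfies
$\partial_tQ=\CL Q+\av{P_2^+P_2^-}$. It vanishes if $\mu_0$ is isotropic.
\end{proposition}

Finally, we shall often compare a function $g$ with a barrier $V$ by a
\textit{contact argument}. Balls centred at the origin are stable under
$z\mapsto z^\pm$. Suppose that $g<V$ on such a ball at some time, and that this
inequality fails later. At the first time of failure there is a point $z$ of the
ball where
\[
g=V,\qquad g^\pm\le V^\pm,\qquad\partial_tg\ge\partial_tV,
\]
the derivatives being taken from the left. To prove $g\le V$, it is enough to
rule out such points.

\section{Results}\label{sec:results}

We begin with the role of the moments. The first part of the next proposition
confirms, in a strong form and without isotropy, that a positive slowest mode
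produces the Tjon effect. The second part shows that the converse is false.

\begin{proposition}\label{prop:expl}
{\rm(a)} If $\kappa>0$, the tail explodes.

{\rm(b)} For every $m\ge4$ there is an isotropic datum with bounded support whose
tail explodes, and whose moments up to order $m$ are those of the uniform law on
the ball $\{|v|\le\sqrt5\}$. In particular, it has $\kappa=-30/7<0$.
\end{proposition}

The proof is in Appendix B. We can now state the main result.

\begin{theorem}\label{thm:main}
Assume {\rm(C)} or {\rm(NC)}. There is $\veps>0$, depending only on $b$, such that
the following conditions are equivalent for every admissible $\mu_0$:
\begin{itemize}
\item[\rm(i)] $\mu_0$ has the Krook--Wu property;
\item[\rm(ii)] $\kappa\ne0$ and $\Omega=1$;
\item[\rm(iii)] $\kappa\ne0$ and $\omega<1+\veps$.
\end{itemize}
When they hold, $\kappa$ is negative and the phase in \eqref{eq:KW} is
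$a_0=\sqrt{-\kappa/60}$. Moreover, with $a(t)=a_0e^{-\lambda t/2}$ and
$r_+=\max(r,0)$,
\begin{align}
&\lim_{t\to+\infty}\ \sup_{r,n}\ \big|R(t,r,n)-\Psi\big(a(t)r_+^2\big)\big|=0,
\label{eq:half}\\
&\lim_{t\to+\infty}\ \sup_{r\ge0}\
\Big|\frac{\mu_t\{|v|>r\}}{\gamma\{|v|>r\}}-\Psi\big(a(t)r^2\big)\Big|=0.
\label{eq:speed}
\end{align}
\end{theorem}

Condition (iii) can often be checked on the initial datum. A law $\mu$ normalized
as in \eqref{eq:adm} will be called \textit{strictly subgaussian} if
$\int e^{z\cdot v}d\mu\le e^{|z|^2/2}$ for all $z$. A condition of the same type
governs the central limit theorem in R\'enyi divergence \cite{BCG}.

\begin{corollary}\label{cor}
If $\kappa\neq0$ and $\mu_s$ is strictly subgaussian for some $s\ge0$, then
$\mu_0$ has the Krook--Wu property. For isotropic data the converse is also true.
\end{corollary}

\begin{examples}\label{ex}
Let $S_\rho$ be the uniform law on the sphere of radius $\rho$. The following data
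are strictly subgaussian, as a comparison of Taylor coefficients shows. They thus
have the Krook--Wu property for every kernel under consideration.
\begin{itemize}
\item[(1)] The monoenergetic law $S_{\sqrt3}$. Its Laplace transform is
$\sum_k3^k|z|^{2k}/(2k+1)!$, and $a_0=1/\sqrt{10}$.
\item[(2)] The uniform law on $\{|v|\le\sqrt5\}$. Its Laplace transform is
$\sum_k3\cdot5^k|z|^{2k}/[(2k+3)(2k+1)!]$, and $a_0=1/\sqrt{14}$. Together with
Proposition \ref{prop:expl}(b), this shows that no finite set of moments decides
whether \eqref{eq:KW} holds.
\item[(3)] The uniform law on the eight points $(\pm1,\pm1,\pm1)$. Its Laplace
transform is a product of three hyperbolic cosines, and $a_0=1/\sqrt{10}$.
\end{itemize}
\end{examples}

Theorem \ref{thm:main} rules out a small persistent overpopulation when
$\kappa\ne0$. The next result, proved in Appendix C, indicates that any finite one
is exceptional.

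\begin{theorem}\label{thm:threshold}
Let $\mu^1$ be admissible and isotropic, and consider the initial data
$\mu^s:=(1-s)S_{\sqrt3}+s\mu^1$, $0\le s\le1$. There is $s_c\in(0,1]$ such that
$\mu^s$ has the Krook--Wu property for $s<s_c$, while $\Omega=+\infty$ for
$s>s_c$. If, in addition, $\mu^1$ has bounded support, {\rm(C)} holds and $b$ is
bounded away from zero for $\theta\le\pi/2$, then the tail explodes for every
$s>s_c$.
\end{theorem}

\begin{remarks}
\leavevmode
\begin{itemize}
\item[(a)] By \eqref{eq:speed}, the tail is filled behind a front located at speeds
of order $e^{\lambda t/4}$. The shape of the front depends neither on the datum nor
on the kernel. For fixed $d>0$, the set $\{r^2<|v|^2\le r^2+d\}$ carries a fraction
of $\gamma\{|v|>r\}$ which is bounded away from zero. By subtraction,
\eqref{eq:speed} also holds for energy windows of any fixed width. We make no claim
on pointwise ratios of densities, which need not exist under (C).
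\item[(b)] The convergence is not visible term by term in the usual series
expansions. For isotropic data the term of order six in $u$ decays at the rate
$\lambda_6=3\lambda/2$, so it is a constant multiple of $y^6$. For $S_{\sqrt3}$ the
constant is $10^{3/2}/105\approx0.301$ at all times, whereas in the limit
$\Psi(y^2)$ it is $1/3$. The proof relies instead on the margin in \eqref{eq:five}.
For isotropic scattering with $\bar b=1$, this margin is $1/84$ and $\lambda=1/3$.
\item[(c)] By Proposition \ref{prop:expl}(a), $s_c<1$ whenever
$\int|v|^4d\mu^1>15$. In the original setting of Krook and Wu, the last part of
Theorem \ref{thm:threshold} leaves at most one point of each segment at which the
tail neither follows the BKW mode nor explodes. We do not describe the solution at
$s=s_c$.
\end{itemize}
\end{remarks}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

There are five steps. The number $\veps\in(0,1)$ will be subject to finitely many
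smallness conditions, each involving only $b$. In Steps 1--4 we assume
$\omega<1+\veps$. Then $\kappa\le0$ by Proposition \ref{prop:expl}(a), and there is
$t_1$ such that
\begin{equation}\label{eq:hyp}
0<u(t,z)\le1+\veps\qquad(t\ge t_1,\ z\in\R^3).
\end{equation}

\medskip\noindent
\textbf{Step 1: }\textit{The front.} Put $U:=\Psi(y^2)$ if $\kappa<0$, and $U:=1$
if $\kappa=0$. In both cases $U$ solves the equation in \eqref{eq:u}, and
$0<U\le1$, $1-U\le\min(y^4,y)$. The Taylor polynomial of degree four of $u-U$ is
$Q$. We prove that $D:=u-U-Q$ satisfies, possibly after increasing $t_1$,
\begin{equation}\label{eq:front}
|D|\le Ce^{-\delta t}y^5,\qquad\text{and hence}\qquad
|u-U|\le Ce^{-\delta t}(y^2+y^5)\qquad(t\ge t_1).
\end{equation}
This adapts to the Laplace transform the weighted distances of \cite{GTW}, with a
Taylor polynomial subtracted as in \cite{CGT}.

Since $u^+u^--U^+U^-=(u-U)^+U^-+u^+(u-U)^-$, where the superscripts still denote
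evaluation at $z^\pm$, Proposition \ref{prop:moments} gives
\[
\partial_tD=\av{D^+U^-+u^+D^--D}+\av{F},\qquad
F:=Q^+(U^--1)+(u^+-1)Q^--P_2^+P_2^- .
\]
For $y\ge1$ we use $|u^+-1|\le1$ and $|U^--1|\le\sqrt\xi\,y$, and obtain
$|F|\le Ce^{-\delta t}\sqrt\xi\,y^5$. For $y\le1$ we write
\[
F=Q^+(U^--1)+(U^+-1)Q^-+(Q-P_2)^+Q^-+P_2^+(Q-P_2)^-+D^+Q^- .
\]
Each of the first four terms is bounded in modulus by $Ce^{-\delta t}\xi y^5$, and
the last by $Ce^{-\delta t}\xi|D^+|$. Thus, with $C_1$ independent of $t_1$,
\[
|\av F|\le C_1e^{-\delta t}\big(y^5+\av{\xi|D^+|}\big)\qquad(t\ge t_1).
\]
Require $\veps\av\xi\le\delta/2$, and increase $t_1$ so that
$C_1e^{-\delta t_1}\av\xi\le\delta/2$. Consider
\[
V:=V_5+V_4,\qquad V_5:=Me^{-\delta t}y^5,\qquad V_4:=\eta|z|^4,
\]
with $\eta>0$. Choose $M>C_1/\delta$ so that $|D|\le V_5$ at time $t_1$. This is
possible because $D=O(|z|^5)$ at the origin and $D=O(|z|^4)$ at infinity. The first
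of these bounds is locally uniform in time, so the term $V_4$ excludes contact in a
punctured neighbourhood of the origin. At a contact point $z\ne0$ between $|D|$
and $V$,
\[
\begin{split}
\partial_t|D|&\le\av{V^++(1+\veps)V^--V}+\frac{C_1}{M}V_5+\frac\delta2V\\
&<-(\lambda_5-2\delta)V_5-(\lambda-\delta)V_4
\le-\big(\tfrac54\lambda+\delta\big)V_5=\partial_tV .
\end{split}
\]
Hence there is no contact, and \eqref{eq:front} follows as $\eta\to0$.

\medskip\noindent
\textbf{Step 2: }\textit{Beyond the front.} In Steps 2--4 we assume $\kappa<0$. We
show that there is $t_3$ such that, for $t\ge t_3$ and all $z\neq0$,
\begin{gather}
u(t,z)\le C(1+y)^{-7},\label{eq:far}\\
\av{(1-\xi)^2u^-+\xi^2u^+-1}\le-\tfrac{24}{25}\lambda .\label{eq:diss}
\end{gather}
By \eqref{eq:hyp}, the left-hand side of \eqref{eq:diss} is at most
\begin{equation}\label{eq:diss2}
-\lambda+\av{(1-\xi)^2(u^--1)}+\veps\av\xi .
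\end{equation}

\textit{Case} (C). The middle term of \eqref{eq:diss2} is at most $\veps\bar b$, so
\eqref{eq:diss} holds for small $\veps$. Since $e^{\bar bt}u$ is nondecreasing in
$t$, \eqref{eq:hyp} shows that $u$ is bounded on $[0,+\infty)\times\R^3$. Thus
$\partial_tu\le C\av{u^+}$, where $|z^+|\ge|z|/\sqrt2$. Gronwall's lemma, applied on
balls, gives
\begin{equation}\label{eq:fixed}
\sup_z|z|^7u(t,z)<+\infty\qquad\text{for each }t .
\end{equation}
Put $\bar y(t):=e^{\delta t/12}$. From \eqref{eq:front},
\begin{equation}\label{eq:window}
u(t,z)\le C(1+y)^{-7}\qquad(t\ge t_1,\ y\le\bar y(t)).
\end{equation}

To treat $y\ge\bar y(t)$ we use two barriers. One follows the larger label at each
split, and the other preferably follows the smaller. Let $\rho_1:=\sqrt{1-\xi}$.
Let $\rho_2:=\sqrt\xi$ if $\xi\ge\xi_0$, and $\rho_2:=\sqrt{1-\xi}$ otherwise. As
$b_0>0$, there are $c_1,c_2$ with
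\[
\av{-\log\rho_1}<c_1<c_2<\av{-\log\rho_2}.
\]
Choose first $p\in(0,1)$ and then $\veps$ so small that $pc_2\le\delta/2$ and
\begin{equation}\label{eq:speeds}
\av{(1+\veps)\rho_1^{-p}-1}<pc_1,\qquad\av{(1+\veps)\rho_2^{\,p}-1}<-pc_2 .
\end{equation}
Set $V_1:=M(|z|e^{-c_1t})^{-p}$ and $V_2:=M(|z|e^{-c_2t})^{p}$, with $M$ large. By
\eqref{eq:fixed}, $u<V_1$ at time $t_1$. The bound $u^+u^-\le(1+\veps)u^+$ and the
first inequality in \eqref{eq:speeds} exclude contact. So $u\le V_1$ for $t\ge t_1$.

We compare $u$ with $V_2$ in the region $y\ge\sqrt{\xi_0}\,\bar y(t)$, where
$V_2\ge cMe^{-\delta t/2}$. For large $M$ we have $u<V_2$ in this region at time
$t_1$. By \eqref{eq:window}, the same is true at all later times in the strip
$\sqrt{\xi_0}\,\bar y(t)\le y\le\bar y(t)$. At a contact point, therefore,
$y>\bar y(t)$, and the label of length $\rho_2|z|$ belongs to the region. Bounding
the factor of the other label by $1+\veps$, we get $\partial_tu<\partial_tV_2$ from
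the second inequality in \eqref{eq:speeds}. Consequently,
\[
u\le\sqrt{V_1V_2}=Me^{-p(c_2-c_1)t/2}\qquad(t\ge t_1,\ y\ge\bar y(t)).
\]
Combined with \eqref{eq:window} and dominated convergence, this yields
\[
\sup_{y\ge\bar y(t)}\av{u^-}\le
C\av{\big(1+\sqrt\xi\,\bar y(t)\big)^{-7}}+o(1)\longrightarrow0 .
\]
Take $t_3$ such that this supremum is smaller than $2^{-7/2}\bar b$ for $t\ge t_3$,
and let $V:=M'y^{-7}$. For large $M'$, \eqref{eq:fixed} and \eqref{eq:window} give
$u<V$ at time $t_3$, and at later times for $y\le\bar y(t)$. At a contact point we
would have $\partial_tu\le(2^{7/2}\av{u^-}-\bar b)V<0<\partial_tV$. This proves
\eqref{eq:far}.

\textit{Case} (NC). The image of $b\,d\sigma$ under $\rho=\sqrt\xi$ has a density
on $(0,2^{-1/2}]$ lying between $k_1\rho^{-1-2\nu}$ and $k_2\rho^{-1-2\nu}$, where
$k_1,k_2>0$ depend only on $b$. Note that $\Psi(1)<3/4$. By \eqref{eq:hyp} and
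\eqref{eq:front}, there is $t_2$ such that, for $t\ge t_2$,
\[
u-1\le\veps\min(y^2,1)\quad\text{everywhere},\qquad
u\le\tfrac34\quad\text{for }1\le y\le2 .
\]
Let $g$ be any function of $\xi$ with values in $[1/4,12]$. If $y\ge3$, the
substitution $x=\rho y$ gives
\begin{equation}\label{eq:damp}
\av{g\,(u^--1)}\le y^{2\nu}\Big[12k_2\veps\int_0^\infty\frac{\min(x^2,1)}{x^{1+2\nu}}dx
-\frac{k_1}{16}\int_1^2\frac{dx}{x^{1+2\nu}}\Big]\le-c\,y^{2\nu},
\end{equation}
provided $\veps$ is small. The middle term of \eqref{eq:diss2} is thus negative for
$y\ge3$, and it is at most $9\veps\av\xi$ for $y\le3$. This gives \eqref{eq:diss}.

Next, let $q(t):=\min(t-t_2,7)$ and $V:=2y_0^7\,y^{-q(t)}$ in the region $y\ge1$,
with $y_0\ge3$. We have $u<V$ at time $t_2$, and at later times for $1\le y\le y_0$.
At a contact point, \eqref{eq:damp} with $g=(1-\xi)^{-q/2}$ yields
\[
\partial_tu\le V\big[\av{g\,(u^--1)}+\av{g-1}\big]\le V(C-cy^{2\nu}),
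\qquad\text{while}\qquad\partial_tV\ge-V\log y .
\]
Since $y>y_0$, contact is impossible if $y_0$ is large. Hence \eqref{eq:far} holds
with $t_3=t_2+7$.

\medskip\noindent
\textbf{Step 3: }\textit{From the Laplace transform to half-spaces.} Increase $t_3$
so that the covariance matrix of $\mu_{t_3}$ is at least $\frac34\mathrm{Id}$, as
Proposition \ref{prop:moments} allows. For $r\ge1$, let $\pi=\pi_{t,r,n}$ be the
image of the measure $e^{r\,n\cdot v-r^2/2}\mu_t(dv)$ under $v\mapsto n\cdot v-r$.
Denoting the standard normal density by $\phi$, we have
\begin{equation}\label{eq:tilt}
R(t,r,n)=\frac{\int_{(0,\infty)}e^{-rx}\pi(dx)}{\int_0^\infty e^{-rx}\phi(x)\,dx},
\qquad\int_\R e^{sx}\pi(dx)=e^{s^2/2}\,u\big(t,(r+s)n\big)\quad(s\in\R).
\end{equation}
The denominator is of order $1/r$, so $\pi$ has to be known on intervals of length
$1/r$. The tree representation supplies this information through the following
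lemma, which is proved in Appendix D.

\begin{lemma}\label{lem:local}
Let $t\ge t_3$, $1\le r\le e^{3\lambda t/10}$ and $n\in S^2$. There is a function
$h\ge0$ on $\R$, whose supremum and Lipschitz constant are at most $u(t,rn)$, such
that
\[
\Big|\pi(I)-\int_Ih(x)\,dx\Big|\le\frac{C}{r}\,e^{-\lambda t/20}
\]
for every bounded interval $I$. The constant $C$ does not depend on $t,r,n,I$.
\end{lemma}

The numerator in \eqref{eq:tilt} equals $\int_0^\infty re^{-rx}\pi((0,x])\,dx$.
Hence, in the range of the lemma,
\begin{equation}\label{eq:Rh}
R(t,r,n)=\frac{h(0)}{\phi(0)}+O\Big(\frac1r+e^{-\lambda t/20}\Big).
\end{equation}
To prove \eqref{eq:half}, take any sequence of triples $(t,r,n)$ with
$t\to+\infty$, and put $y^2=a(t)r_+^2$. It suffices to show that
$R-\Psi(y^2)\to0$ along a subsequence. We may thus assume that one of four cases
occurs.
\begin{itemize}
\item \textit{$r$ is bounded above.} By \eqref{eq:front}, $u(t,z)\to1$ for each $z$,
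so $\mu_t\to\gamma$ weakly. It follows that $R\to1$, and $\Psi(y^2)\to1$ as well.
\item \textit{$r\to+\infty$ and $y\to y_\infty<+\infty$.} By \eqref{eq:front} and
\eqref{eq:tilt}, the Laplace transform of $\pi$ tends to
$\Psi(y_\infty^2)e^{s^2/2}$. So $\pi$ converges weakly to
$\Psi(y_\infty^2)\phi(x)dx$. The functions $h$ are equi-Lipschitz, and therefore
$h(0)\to\Psi(y_\infty^2)\phi(0)$. Now apply \eqref{eq:Rh}.
\item \textit{$y\to+\infty$ and $r\le e^{3\lambda t/10}$.} By \eqref{eq:far},
$h(0)\le u(t,rn)\to0$. So $R\to0$ by \eqref{eq:Rh}.
\item \textit{$r>e^{3\lambda t/10}$.} Here $y\ge cr^{1/6}$. By \eqref{eq:tilt} and
\eqref{eq:far}, $R\le Cr\,u(t,rn)\le Cr^{-1/6}\to0$.
\end{itemize}

\medskip\noindent
\textbf{Step 4: }\textit{From half-spaces to speeds.} We prove \eqref{eq:speed},
again along sequences. Bounded $r$ is covered by weak convergence, so let
$r\to+\infty$ and $\Psi(a(t)r^2)\to\Psi_\infty$. Put
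$\bar\Phi(r):=\gamma(H_{r,n})$. For $r>0$, the average of $\mu_t(H_{r,n})$ over
$n\in S^2$ is
\[
G(r):=\int_{v\ne0}\frac{(|v|-r)_+}{2|v|}\,\mu_t(dv).
\]
By \eqref{eq:half}, the convex functions $s\mapsto G(r+s/r)/\bar\Phi(r)$ converge
pointwise to $\Psi_\infty e^{-s}$. Their right derivatives at $0$ then converge too,
that is, $-G'(r+)/(r\bar\Phi(r))\to\Psi_\infty$. It follows that
\[
\mu_t\{|v|>r\}=2G(r)-2rG'(r+)=2r^2\bar\Phi(r)\big(\Psi_\infty+o(1)\big).
\]
Since $\gamma\{|v|>r\}\sim2r^2\bar\Phi(r)$, this proves \eqref{eq:speed}.

\medskip\noindent
\textbf{Step 5: }\textit{Conclusion.} Under (iii) we have obtained $\kappa<0$,
\eqref{eq:half} and \eqref{eq:speed}, with $a_0=c_0^2=\sqrt{-\kappa/60}$. This
applies in particular to the datum $B_{1/5}$, for which $u\le1$ and
$\kappa=-60/25$. Therefore
\begin{equation}\label{eq:bkw}
\lim_{a\to0}\ \sup_{r,n}\
\Big|\frac{B_a(H_{r,n})}{\gamma(H_{r,n})}-\Psi(ar_+^2)\Big|=0 .
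\end{equation}
Together, \eqref{eq:half} and \eqref{eq:bkw} show that (iii) implies (i).

Assume (i), with some $a_0>0$. Then $\Omega=1$ by \eqref{eq:bkw}, so Step 1 applies.
On the other hand, \eqref{eq:parts} and \eqref{eq:KW} give
\[
\sup_z\big|u(t,z)-\Psi(a_0e^{-\lambda t/2}|z|^2)\big|\longrightarrow0 .
\]
Compare this with \eqref{eq:front} at $y=1$. As $\Psi$ is strictly decreasing, we
find that $\kappa\ne0$ and $a_0=c_0^2$. Thus (i) implies (ii), and the phase is
unique. Finally, (ii) implies (iii) because $\omega\le\Omega$. \qed

\medskip\noindent
\textit{Proof of Corollary \ref{cor}.} If $u(s,\cdot)\le1$, then $u\le1$ at all
later times by \eqref{eq:tree} and truncation, so (iii) holds. Conversely, let
$\mu_0$ be isotropic and have the Krook--Wu property. By \eqref{eq:far}, there is
$y_1$ such that $u\le1$ for $y\ge y_1$ and $t\ge t_3$. Since $Q=0$,
\eqref{eq:front} gives $u\le\Psi(y^2)+Ce^{-\delta t}y^5$. Moreover,
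$1-\Psi(y^2)\ge cy^5$ for $y\le y_1$. Hence $u(t,\cdot)\le1$ for large $t$. \qed

\appendix

\section{Proof of Proposition \ref{prop:moments}}

Replace $z$ by $\rho z$ in the equation in \eqref{eq:u}. Both sides are entire
functions of $\rho$, and comparison of their coefficients gives
\[
\partial_tP_2=\CL P_2,\qquad\partial_tP_3=\CL P_3,\qquad
\partial_tP_4=\CL P_4+\av{P_2^+P_2^-}.
\]
Since $\partial_ty^4=\CL y^4$, the equation for $Q$ follows. From the values of
$\lambda_4$ and $\lambda_6$ we get
\[
\lambda_{2,2}=\tfrac32\lambda,\qquad\lambda_{3,1}=\lambda,\qquad
\lambda_{3,3}=\tfrac94\lambda .
\]
Also $\lambda_{4,2},\lambda_{4,4}>\lambda$, because $L_2,L_4<1$ on $[0,1)$. The
matrix $A$ is traceless, so $P_2=\frac12e^{-3\lambda t/2}\,z\cdot Az$. Hence
$|P_2|\le Ce^{-\lambda t}y^2$ and $|P_3|\le Ce^{-\lambda t/4}y^3$. The source in the
equation for $P_4$ is $O(e^{-3\lambda t})$. Thus the components of $P_4$ with
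$l=2,4$ are $O(e^{-\delta t}y^4)$ whenever
$\lambda+\delta<\min(\lambda_{4,2},\lambda_{4,4},3\lambda)$.

It remains to study the spherical mean $p(t)|z|^4$ of $P_4$. Expansion of $u(0,z)$
gives $120\,p(0)=\int|v|^4d\mu_0-15$. If the direction of $z$ and the azimuth of
$\sigma$ are uniform, the directions of $z^\pm$ form the first two vectors of a
uniform orthonormal frame $(e_1,e_2,e_3)$. We have
$\E(e_1\cdot Ae_1)^2=\frac2{15}\operatorname{tr}A^2$ and $\sum_ie_i\cdot Ae_i=0$,
whence $\E(e_1\cdot Ae_1)(e_2\cdot Ae_2)=-\frac1{15}\operatorname{tr}A^2$. Therefore
\[
p'=-\lambda p-\frac{\lambda}{120}e^{-3\lambda t}\operatorname{tr}A^2,
\qquad
p(t)=\frac{\kappa}{120}e^{-\lambda t}+\frac{\operatorname{tr}A^2}{240}e^{-3\lambda t}.
\]
Since $\kappa e^{-\lambda t}|z|^4/120=\frac12\operatorname{sgn}(\kappa)y^4$, the
bounds hold for every sufficiently small $\delta$. The restrictions on $\delta$ in
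the statement can be met by \eqref{eq:five}. For isotropic data, $A$, $P_3$ and the
components of $P_4$ with $l>0$ all vanish, so $Q=0$. \qed

\section{Proof of Proposition \ref{prop:expl}}

Put $\ell:=\log u$. Both parts follow from a criterion which involves only a
bounded set of labels.

\begin{lemma}\label{lem:seed}
There is $\Lambda>0$, depending only on $b$, with the following property. Let
$s\ge0$, $\vartheta>0$, $K\ge1$, and write $x:=\vartheta|z|^2$,
$\psi(x):=\max(-x,x-K)$. If $\ell(s,z)\ge\psi(x)$ whenever $x\le\Lambda K$, then
the tail explodes.
\end{lemma}

\begin{proof}
Since $\psi(x)=x-\min(2x,K)$,
\[
\Delta:=\psi((1-\xi)x)+\psi(\xi x)-\psi(x)\ge-\min(2\xi x,K).
\]
Suppose that, at some time $s'$, we have $\ell\ge\psi(x)-\eta x$ for $x\le X$. Put
\[
X':=\frac{X}{1-\xi_0}\le2X,\qquad L:=2\av\xi,\qquad
\chi_0(\tau):=1-\exp(-b_0e^{-K}\tau).
\]
On the ball $x\le X'$ define $V(\tau,z):=\chi\,e^{\psi(x)-(\eta+L\tau)x}$, where
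$\chi:=1$ if $x\le X$, and $\chi:=\chi_0(\tau)$ otherwise. Then $\chi^-=1$ and
$\chi^+\ge\chi$, with $\chi^+=1$ when $\xi\ge\xi_0$. Hence
\[
e^{-\psi(x)+(\eta+L\tau)x}\av{V^+V^--V}
=\chi\av{e^\Delta-1}+\av{(\chi^+-\chi)e^\Delta}
\ge-\chi Lx+(1-\chi)b_0e^{-K}.
\]
This says that $\partial_\tau V\le\av{V^+V^--V}$. Moreover,
$V(0,\cdot)\le u(s',\cdot)$. Under (C), Duhamel's formula and Gronwall's lemma for
the positive part of $V-u$ give $u(s'+\tau,\cdot)\ge V(\tau,\cdot)$ on the ball.
Under (NC) the same $V$ is a subsolution for the kernels $\min(b,N)$ with $N$ large,
and the inequality follows by truncation. Thus, at time $s'+\tau$,
\[
\ell\ge\psi(x)-\eta'x\quad\text{for }x\le X',\qquad
\eta':=\eta+L\tau+\frac{|\log\chi_0(\tau)|}{X}.
\]

Iterate this step from $\eta=0$, with $X_k:=\Lambda K(1-\xi_0)^{-k}$ and
$\tau_k:=2^{-k}/(8L)$ for $k\ge0$. We have $\sum_kL\tau_k=1/4$ and
$|\log\chi_0(\tau_k)|\le C_b(K+k)$, where $C_b$ depends only on $b$. So
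$\sum_k|\log\chi_0(\tau_k)|/X_k\le1/4$ for a suitable $\Lambda=\Lambda(b)$. By
continuity in time, at $t_*:=s+1/(4L)$ and for all $z$,
\[
\ell(t_*,z)\ge\psi(x)-\frac x2\ge\frac x2-\sqrt{2Kx}.
\]
Apply Jensen's inequality in \eqref{eq:tree}, and then \eqref{eq:many} with
$g(z)=|z|$, using truncation under (NC). This gives
$\ell(t_*+t,z)\ge x/2-e^{-\lambda_1t}\sqrt{2Kx}$ for every $t\ge0$. On the other
hand, finiteness of the integral in \eqref{eq:expl} implies
$\ell\le C+(T-1)|z|^2/2$ at the corresponding time. Hence \eqref{eq:expl} holds for
$1<T<1+\vartheta$.
\end{proof}

\noindent\textit{Part} (a). The Taylor polynomial of degree four of $\ell(s,\cdot)$
is $P_2+P_3+(P_4-P_2^2/2)$. By Proposition \ref{prop:moments}, the spherical mean of
its quartic part is positive for large $s$. Fix such an $s$. Since
$\ell\ge-|z|^2/2$, the function $\ell(s,\cdot)$ is bounded below on all of $\R^3$ by
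this polynomial minus $C|z|^5$. Apply Jensen's inequality in \eqref{eq:tree}, then
\eqref{eq:many} to each harmonic component, with truncation under (NC). The
eigenvalues found in Appendix A and \eqref{eq:five} give
\[
\ell(t,z)\ge cy^4-Ce^{-\delta t}(y^2+y^5)\qquad(t\ge s).
\]
Put $x:=\sqrt c\,y^2$. For large $t$ and $x\le\Lambda$, the right-hand side is at
least $x^2-x\ge\max(-x,x-1)$. Lemma \ref{lem:seed} applies with $K=1$.

\medskip\noindent\textit{Part} (b). Let $\mu^\circ$ be the uniform law on the ball.
Choose polynomials $q_0,\dots,q_m$ in $|v|^2$ such that
$\int|v|^{2i}q_j\,d\mu^\circ=\I\{i=j\}$ for $0\le i,j\le m$. For large $\rho$,
\[
\mu_0:=\Big(1-e^{-\rho}\sum_{j=0}^m\rho^{2j}q_j\Big)\mu^\circ+e^{-\rho}S_\rho
\]
is an isotropic probability measure with the required moments. The half-space
$\{n\cdot v\ge\rho/2\}$ has $S_\rho$-measure $1/4$. So, for $|z|\le\rho/2$,
\[
\ell(0,z)\ge\frac{\rho|z|}2-\rho-\log4-\frac{|z|^2}2\ge\frac{|z|^2}2-(\rho+2).
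\]
We also have $\ell\ge-|z|^2/2$. Lemma \ref{lem:seed} applies with $\vartheta=1/2$
and $K=\rho+2$, as soon as $\rho^2/8\ge\Lambda(\rho+2)$. \qed

\section{Proof of Theorem \ref{thm:threshold}}

We may assume $\mu^1\ne S_{\sqrt3}$. Let $u^s(t,r)$, with $r=|z|$, and $\omega(s)$,
$\kappa(s)$ refer to the datum $\mu^s$. For $r>0$ the Laplace transform of $S_\rho$
is a strictly convex function of $\rho^2$. By Jensen's inequality,
\[
g(r):=u^1(0,r)-u^0(0,r)>0\qquad(r>0).
\]
Moreover, $g$ is bounded and $g(r)\sim cr^4$ as $r\to0$, because
$\int|v|^4d\mu^1>9$. Since $1-u^0(0,r)\ge c\min(r^4,1)$, the law $\mu^s$ is strictly
subgaussian for small $s$, and then $\omega(s)=1$.

The function $\log(u^0(0,r)+sg(r))$ is nondecreasing and convex in $\log s$. By
\eqref{eq:tree}, H\"older's inequality and truncation, so is $\log u^s(t,r)$. Suprema
and upper limits preserve both properties, so $\log\omega(s)$ has them too. Put
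$s_c:=\sup\{s:\ \omega(s)<+\infty\}>0$. Then $\Omega=+\infty$ for $s>s_c$, and
$\omega$ is continuous on $(0,s_c)$. The affine function $\kappa(s)$ equals $-6$ at
$s=0$, and it is nonpositive on $[0,s_c)$ by Proposition \ref{prop:expl}(a). Hence it
is negative there. By Theorem \ref{thm:main}, $\omega$ takes no value in
$(1,1+\veps)$ on this interval. Continuity forces $\omega=1$ on $[0,s_c)$, and the
Krook--Wu property follows.

We turn to the last assertion. Let $s_c<s<s'\le1$, and let the support of $\mu^s$ be
contained in the ball of radius $r_1$. The function $u^s(0,\cdot)$ is nonincreasing
on $[r_1,+\infty)$. On $[0,2r_1]$ we have $|r\,\partial_ru^s(0,r)|\le Cr^4$ and
$g(r)\ge cr^4$. Hence there is $\rho_0>1$ such that $u^s(0,\rho r)\le u^{s'}(0,r)$
for all $r$ and all $\rho\in[1,\rho_0]$. By \eqref{eq:tree}, this inequality persists
in time. Now $u^s$ is unbounded. So there is $\eta\in(0,1)$ such that, for every $K$,
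one can find $t$ and $X>0$ with
\[
u^{s'}(t,r)\ge K\qquad\text{whenever }|r^2-X|\le\eta X .
\]

We propagate this bound along complete binary trees with nearly even splits. Trees
of this shape are used in \cite{BPR} to place the weights in a prescribed range.
Let $I_k:=[(2^k-\eta)X,(2^k+\eta)X]$ and
\[
K_k:=\inf\big\{u^{s'}(t+\tau,r):\ r^2\in I_k,\ 2-2^{1-k}\le\tau\le2\big\}.
\]
Then $K_0\ge e^{-2\bar b}K$. If $r^2\in I_{k+1}$ and
$\frac12-\eta2^{-k-3}\le\xi\le\frac12$, both $\xi r^2$ and $(1-\xi)r^2$ lie in $I_k$.
These values of $\xi$ have $b\,d\sigma$-measure at least $c2^{-k}$. Duhamel's formula
over a time $2^{-k}$ gives $K_{k+1}\ge c_*4^{-k}K_k^2$, with $c_*>0$ independent of
$k$ and $K$. So $J_k:=c_*4^{-k-1}K_k$ satisfies $J_{k+1}\ge J_k^2$. Choose $K$ so that
$J_0\ge e$. Then $u^{s'}(t+2,r)\ge c\,e^{r^2/X}$ along the sequence $r^2=2^kX$. Since
$e^{\bar bt}u$ is nondecreasing in time, the same growth holds at every later time.
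This gives \eqref{eq:expl} for $1<T<1+2/X$. \qed

\section{Proof of Lemma \ref{lem:local}}

Given the tree, we split the weighted sum into two independent parts, approximate
one of them by a Berry--Esseen bound, and regard the other as a shift. This device
is used in \cite{BPR} with a stable limit. Here it is applied after Cram\'er's
exponential change of measure. We need the Berry--Esseen inequality in the following
form \cite[Chapter V]{Petrov}. If the $Y_j$ are independent and their sum has
variance $\Sigma^2>0$, then the distribution function of the sum is within
$C\Sigma^{-3}\sum_j\E|Y_j-\E Y_j|^3$ of the Gaussian one with the same mean and
variance, where $C$ is an absolute constant.

Assume (C) first. Grow the tree from $z=rn$ for a time $t-t_3$, and put
\[
\Pi:=\prod_ju(t_3,z_j),\qquad W:=\sum_j|z_j|^4 .
\]
Then $\E\Pi=u(t,z)\le2$. By conditioning on the first split, $w(t,z):=\E[\Pi W]$
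solves
\[
\partial_tw=\av{w^+u^-+u^+w^--w},\qquad w(t_3,z)\le2|z|^4 .
\]
This linear equation preserves order. By \eqref{eq:diss}, the right-hand side of the
next inequality is a supersolution, so
\begin{equation}\label{eq:W}
\E[\Pi W]\le2|z|^4e^{-19\lambda(t-t_3)/20}.
\end{equation}

Given the tree, let $\widetilde X_j$ be independent, with laws proportional to
$e^{z_j\cdot v}\mu_{t_3}(dv)$, and put $Y:=r^{-1}\sum_jz_j\cdot\widetilde X_j-r$. By
\eqref{eq:sum},
\[
\pi(I)=\E\big[\Pi\,\I\{Y\in I\}\big].
\]
Choose $\eta>0$ such that, for $|z_j|\le\eta$, the covariance matrix of
$\widetilde X_j$ is at least $\frac12\mathrm{Id}$ and its third absolute moment is at
most $C$. Call these leaves \textit{small}. Let $\mathcal G$ be the event that the
small leaves contribute at least $r^2/2$ to $\sum_j|z_j|^2=r^2$. Outside
$\mathcal G$ we have $W\ge\eta^2r^2/2$. By \eqref{eq:W},
\begin{equation}\label{eq:bad}
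\E[\Pi\,\I_{\mathcal G^c}]\le Cr^2e^{-19\lambda t/20}.
\end{equation}

On $\mathcal G$, condition on the tree and on the $\widetilde X_j$ of the leaves
which are not small. The conditional variance of $Y$ is at least $1/4$. Let $f$ be
the Gaussian density with the conditional mean and variance of $Y$. Then $f\le1$ and
$|f'|\le1$. The conditional probability of $\{Y\in I\}$ differs from $\int_If$ by at
most
\[
Cr^{-3}\sum_j|z_j|^3\le Cr^{-2}\sqrt W .
\]
Define $h(x):=\E[\Pi\,\I_{\mathcal G}f(x)]$. Its supremum and its Lipschitz constant
are at most $\E\Pi=u(t,z)$. From \eqref{eq:W}, \eqref{eq:bad} and the Cauchy--Schwarz
inequality,
\[
\Big|\pi(I)-\int_Ih\Big|\le C\big(e^{-19\lambda t/40}+r^2e^{-19\lambda t/20}\big).
\]
This is at most $Cr^{-1}e^{-\lambda t/20}$ when $r\le e^{3\lambda t/10}$.

Under (NC), fix $t,r,n$ and use the truncated solutions which start from $\mu_{t_3}$
at time $t_3$. The left-hand side of \eqref{eq:diss}, computed with $\min(b,N)$ and
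$u_N$, converges uniformly on $[t_3,t]\times\{0<|z|\le r\}$. For large $N$ it is
therefore at most $-19\lambda/20$ on this set, where also $u_N\le2$. Nothing more was
needed above. We thus obtain functions $h_N$, with the same constant $C$, for the
corresponding measures $\pi_N$. These measures converge weakly to $\pi$, and a
subsequence of $(h_N)$ converges locally uniformly to a function $h$ with the stated
bounds. The estimate passes to the limit when the endpoints of $I$ are not atoms of
$\pi$, and then to all bounded intervals by monotone approximation. \qed

\end{document}
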